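\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\Si}{\Sigma}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Vacuum projections recover a modular functor from genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andersen and Ueno that a
modular functor is determined by its genus zero data. The proof rests
on one relation among the projections onto the summands of the glueing
axiom, and this relation follows from counting dimensions. Neither
duality nor unitarity is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

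A modular functor $Z$ attaches a finite dimensional complex vector
space to every closed oriented surface whose marked points carry labels
from a finite set $\Lambda$. This set has an involution $\dagger$ and a
vacuum label $0$. We work with Walker's form \cite{W} of Segal's axioms
\cite{S}, as set out in \cite{AU1}.

Cutting a surface along a curve splits its vector space into summands
indexed by $\Lambda$, and after enough cuts only spheres remain. Cuts
along disjoint curves commute. Cuts along two curves $\alpha$ and
$\beta$ which cross once are related by the matrices $S(\lambda)$ of
the torus with one marked point, and these are not among the data which
$Z$ attaches to spheres. Andersen and Ueno proved that those data
nevertheless determine $Z$ \cite[Theorem 1.1]{AU1}. We state their
result in the precise form of \cite[Theorem 7.1]{AU2}.

\begin{theorem}\label{Main}
Let $Z$ and $Z'$ be modular functors with the same label set. Every
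isomorphism between their genus zero data extends uniquely to an
isomorphism of modular functors $Z\to Z'$.
\end{theorem}

We prove this directly from the axioms. Our tool is the projection
$\pi^\mu_\gamma$ onto the summand in which a curve $\gamma$ has the
label $\mu$. Lay a small disc $A$ across $\alpha$, mark two new points
in it with labels $\mu$ and $\mu^\dagger$, one on each side of
$\alpha$, and let $\alpha'$ be a parallel copy of $\alpha$ which misses
$A$. We will show that
\[
\pi^0_{\partial A}\,\pi^0_\alpha\,\pi^0_{\partial A}
= e_\mu\,\pi^0_{\partial A}\,\pi^\mu_{\alpha'},\qquad e_\mu\neq0 .
\]
Thus every label can be reached through vacuum labels. Now an
isomorphism in lower genus induces two isomorphisms $\phi_\alpha$ and
$\phi_\beta$, by cutting along $\alpha$ or along $\beta$. The relation
shows that a linear combination of the two vanishes as soon as its
vacuum-to-vacuum entry does. That entry is a single number, so
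$\phi_\alpha$ and $\phi_\beta$ are proportional. Two Dehn twists then
show that they are equal.

Section \ref{Axioms} recalls the axioms and section \ref{Data} the
meaning of genus zero data. In section \ref{Proj} we derive the above
relation from Proposition \ref{Cross}, whose proof is postponed to
section \ref{Count}. Theorem \ref{Main} is proved in section
\ref{Reduction}.

The proof in \cite{AU1} reconstructs $Z$ from moves between pair of
pants decompositions, derives a Verlinde formula from the pentagon and
torus relations, and uses it to expand Dehn twists in curve operators.
Godfard \cite[Section 5]{G} also uses these operators. None of these
steps is needed here. Nor do we need or rederive the matrix formula for
$S(\lambda)$ which \cite{AU1} obtains after the theorem. A second route
passes through modular fusion categories, by combining \cite{BK} with
the rigidity theorem of Etingof and Penneys \cite{EP}. Brochier and
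Woike \cite[Theorem 6.6]{BW} use factorization homology to prove
uniqueness for a different and much broader notion of modular functor.

Two ideas below are borrowed. That an extra pair of dually labeled
points reduces $S(\lambda)$ to $S_{0,0}$ and genus zero data goes back
to Moore and Seiberg \cite{MS}, and such pairs also underlie the curve
operators of \cite{AU1}. The inequality $e_\mu\neq0$ is the known
non-vanishing of the vacuum entry of the fusing matrix (see
\cite[Section 7]{AU1} and \cite{H}), and the idea of proving it by
comparing $n!$ with exponential growth is due to Etingof and Penneys
\cite{EP}. The spaces we count correspond to those in McRae's variant
\cite{M} of their argument. We replace the braid calculations of these
papers by a one step recursion.

\section{The axioms of a modular functor}\label{Axioms}

Fix a finite set $\Lambda$ with an involution $\dagger$ and an element
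$0=0^\dagger$.

\begin{definition}
A {\em surface} is a closed oriented smooth surface $\Si$, possibly
disconnected, with finitely many marked points, a tangent direction and
a label in $\Lambda$ at each of them, and a Lagrangian subspace of the
first homology of each component. A {\em diffeomorphism} must preserve
the orientation, points, directions and labels, but need not preserve
the Lagrangians. A {\em morphism} is a pair $(f,s)$ of an isotopy class
of diffeomorphisms and an integer.
\end{definition}

Under disjoint union the integers add. Under composition they add up to
an integer correction, Wall's cocycle, whose value we never need.

To {\em glue} two marked points, one replaces them by their circles of
directions and identifies these circles, reversing orientation and
matching the chosen directions. The result inherits a Lagrangian, and
morphisms which preserve the pair of points can be glued as well.
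Conversely, a {\em curve} $\gamma$ is an oriented simple closed curve
with a base point, which misses the marked points. To {\em factor}
$\Si$ along $\gamma$, one cuts it open and collapses the two boundary
circles to marked points, with directions given by the base point. We
write $\Si^\mu_\gamma$ for the result, with the label $\mu$ on the left
of $\gamma$ and $\mu^\dagger$ on the right. Isotopies of curves never
cross marked points.

\begin{definition}
A {\em modular functor} is a functor $Z$ from surfaces to finite
dimensional complex vector spaces, with the following structure and
properties. Here $N(\lambda_1,\dots,\lambda_n)$ denotes the dimension
of the space attached to a sphere with labels
$\lambda_1,\dots,\lambda_n$.
\begin{description}
\item[MF1] There are natural associative isomorphisms
$Z(\Si_1\sqcup\Si_2)\cong Z(\Si_1)\otimes Z(\Si_2)$.
\item[MF2] If $\Si$ is obtained by a glueing with seam $\gamma$, there
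is an isomorphism $Z(\Si)\cong\bigoplus_{\mu}Z(\Si^\mu_\gamma)$. These
isomorphisms are compatible with glueing of morphisms and with disjoint
unions, and do not depend on how the circles are identified or on the
order in which several glueings are performed.
\item[MF3] $\dim Z(\emptyset)=1$.
\item[MF4] $N(\lambda)=\delta_{\lambda,0}$.
\item[MF5] $N(\lambda,\mu)=\delta_{\lambda,\mu^\dagger}$.
\end{description}
\end{definition}

Factoring along the boundary of a disc without marked points, we see
from MF4 that an extra point labeled $0$ does not change dimensions. In
particular
\begin{equation}\label{three}
N(0,\lambda,\mu)=\delta_{\lambda,\mu^\dagger}.
\end{equation}

\section{Genus zero data}\label{Data}

The genus of a surface is the sum of the genera of its components.

\begin{definition}
An {\em isomorphism $Z\to Z'$ in genus $\leq g$} is a family of linear
isomorphisms $\phi(\Si):Z(\Si)\to Z'(\Si)$, one for each surface of
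genus at most $g$, which commutes with all morphisms and with the
isomorphisms MF1 and MF2 among these surfaces. For $g=0$ we speak of an
{\em isomorphism of genus zero data}, and for $g=\infty$ of an {\em
isomorphism of modular functors}.
\end{definition}

From now on $Z$ and $Z'$ are modular functors with a given isomorphism
of genus zero data. We first dispose of the integers and the
Lagrangians.

\begin{lemma}
The morphism $(\Id,1)$ acts on all the spaces $Z(\Si)$ and $Z'(\Si)$ by
one and the same scalar.
\end{lemma}

\begin{proof}
Let $\Delta$ be a sphere with one point labeled $0$. By hypothesis
$(\Id,1)$ acts on the lines $Z(\Delta)$ and $Z'(\Delta)$ by the same
scalar. On $\Si\sqcup\Delta$ we have
$(\Id,1)\sqcup(\Id,0)=(\Id,0)\sqcup(\Id,1)$. Now apply MF1.
\end{proof}

For a diffeomorphism $f:\Si_1\to\Si_2$ and a linear map
$h:Z(\Si_1)\to Z'(\Si_1)$, put
\[
f_*h=Z'(f,s)\,h\,Z(f,s)^{-1}.
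\]
By the lemma this is independent of $s$, so
$(f_2f_1)_*=f_{2*}f_{1*}$ whatever the Lagrangians are. The same
applies to endomorphisms of $Z(\Si_1)$ and of $Z'(\Si_1)$. Taking
$f=\Id$, we identify the spaces of such maps for all Lagrangians on a
given surface.

We may then factor along any system of disjoint curves, by choosing a
Lagrangian on the factored surface and giving $\Si$ the glued one. Two
choices are related by a glued morphism $(\Id,s)$, so by MF2 the blocks
of $h$ do not depend on the choice. All our identities are between
linear maps, and we therefore suppress the Lagrangians.

\section{Vacuum projections}\label{Proj}

For a curve $\gamma$ on $\Si$, let $\pi^\mu_\gamma$ be the projection
of $Z(\Si)$ onto the summand $Z(\Si^\mu_\gamma)$, so that
$\sum_\mu\pi^\mu_\gamma=\Id$. We use the same symbols for $Z'$. The
compatibilities in MF1 and MF2 give the following.
\begin{itemize}
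\item We have $f_*\pi^\mu_\gamma=\pi^\mu_{f(\gamma)}$. In particular
$\pi^\mu_\gamma$ depends only on the isotopy class of $\gamma$.
\item Factoring along a curve $\eta$ disjoint from $\gamma$ turns
$\pi^\mu_\gamma$ into the direct sum of the projections
$\pi^\mu_\gamma$ of the surfaces $\Si^\nu_\eta$. In particular the
projections of disjoint curves commute.
\item On a disjoint union, $\pi^\mu_\gamma$ acts on the tensor factor
which contains $\gamma$.
\end{itemize}

We call $\pi_\gamma=\pi^0_\gamma$ the {\em vacuum projection}. It does
not depend on the orientation of $\gamma$, as one sees by factoring
along $\gamma$ and a reversed parallel copy and applying MF5 to the
sphere between them. For a disc $A$ we write $\pi_A=\pi_{\partial A}$.

\begin{definition}
A {\em $\mu$-cross} is a sphere with two curves $\gamma$ and $\eta$
meeting transversally in two points, and with one marked point in each
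of the four complementary discs, labeled
$\mu,\mu^\dagger,\mu,\mu^\dagger$ in cyclic order.
\end{definition}

\begin{proposition}\label{Cross}
For each $\mu\in\Lambda$ there is a number $e_\mu\neq0$ such that
$\pi_\gamma\pi_\eta\pi_\gamma=e_\mu\pi_\gamma$ on every $\mu$-cross.
\end{proposition}

The proof is given in section \ref{Count}. Being defined in genus zero,
$e_\mu$ is the same for $Z$ and $Z'$.

We say that a disc $A$ {\em straddles} a curve $\alpha$ {\em with label
$\mu$} if $\alpha\cap A$ is a diameter of $A$, and $A$ contains exactly
two marked points, one on each side of $\alpha$, labeled $\mu$ and
$\mu^\dagger$. A thin neighbourhood $R$ of $\alpha\cup A$ is then an
annulus. Let $\alpha'$ be its boundary curve on the side of the point
labeled $\mu^\dagger$, oriented with $R$ on its left.

\begin{lemma}\label{TL}
If $A$ straddles $\alpha$ with label $\mu$, then
$\pi_A\pi_\alpha\pi_A=e_\mu\,\pi_A\pi^\mu_{\alpha'}$.
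\end{lemma}

\begin{proof}
Factor along both boundary curves of $R$. In each summand $R$ becomes a
sphere with labels $\rho,\mu^\dagger,\mu,\tau$, where $\rho$ comes from
$\alpha'$. The projections $\pi_\alpha$ and $\pi_A$ act on the tensor
factor of this sphere, where their ranks are
\[
N(0,\rho,\mu^\dagger)\,N(0,\mu,\tau)\qquad\text{and}\qquad
N(0,\mu^\dagger,\mu)\,N(0,\rho,\tau).
\]
We use (\ref{three}). If $\rho\neq\mu$, then $\pi_\alpha$ and
$\pi^\mu_{\alpha'}$ vanish on the summand. If $\rho=\mu$ and
$\tau\neq\mu^\dagger$, then $\pi_A$ vanishes. In the remaining case
$\pi^\mu_{\alpha'}$ is the identity and the sphere, with the curves
$\partial A$ and $\alpha$, is a $\mu$-cross. So Proposition \ref{Cross}
applies.
\end{proof}

\section{The reduction from genus $g$ to genus $g-1$}\label{Reduction}

Let $g\geq1$ and let $\phi:Z\to Z'$ be an isomorphism in genus
$\leq g-1$. Let $\alpha$ be a curve on a surface $\Si$ of genus at most
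$g$. If the genus is $g$, assume that $\alpha$ is {\em non-separating},
that is, it does not separate its component. Factoring along $\alpha$
defines an isomorphism
\[
\phi_\alpha=\bigoplus_\mu\phi(\Si^\mu_\alpha):Z(\Si)\to Z'(\Si).
\]
The compatibilities of $\phi$, together with those in MF2, give the
following.
\begin{itemize}
\item[(a)] We have $f_*\phi_\alpha=\phi_{f(\alpha)}$. In particular
$\phi_\alpha$ depends only on the isotopy class of $\alpha$.
\item[(b)] Factoring along a curve $\eta$ disjoint from $\alpha$ turns
$\phi_\alpha$ into the direct sum of the maps $\phi_\alpha$ of the
surfaces $\Si^\nu_\eta$. In particular
$\phi_\alpha\pi_\eta=\pi_\eta\phi_\alpha$.
\item[(c)] On $\Si_1\sqcup\Si_2$ the map $\phi_\alpha$ is
$\phi_\alpha\otimes\phi$ or $\phi\otimes\phi_\alpha$, according as
$\alpha$ lies on $\Si_1$ or on $\Si_2$.
\item[(d)] If the genus of $\Si$ is less than $g$, then
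$\phi_\alpha=\phi$.
\end{itemize}
If $\alpha$ and $\eta$ are disjoint and both non-separating, then (b)
and (d) give
\begin{equation}\label{disjoint}
\phi_\alpha=\bigoplus_\nu\phi(\Si^\nu_\eta)=\phi_\eta .
\end{equation}
Taking a reversed parallel copy for $\eta$, we see that the orientation
of $\alpha$ is irrelevant.

\begin{proposition}\label{Once}
If $\Si$ has genus $g$ and the curves $\alpha$ and $\beta$ meet
transversally in exactly one point, then $\phi_\alpha=\phi_\beta$.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw (-1.6,0)--(3.6,0) node[right]{$\alpha$};
\draw (0,-1.6)--(0,3.5) node[above]{$\beta$};
\draw[dashed] (-1.6,-1.1)--(3.6,-1.1) node[right]{$\alpha'$};
\draw[dashed] (-1.1,-1.6)--(-1.1,3.5) node[above]{$\beta'$};
\draw (2.2,0) circle (.9);
\draw (0,2.2) circle (.9);
\node at (3.1,.95) {$A$};
\node at (1.05,3) {$B$};
\fill (2,.42) circle (1.5pt) node[right]{$\mu$};
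\fill (2,-.42) circle (1.5pt) node[right]{$\mu^\dagger$};
\fill (.42,2) circle (1.5pt) node[above]{$\nu$};
\fill (-.42,2) circle (1.5pt) node[above]{$\nu^\dagger$};
\end{tikzpicture}
\caption{The surface $\Si^+$ near the crossing of $\alpha$ and $\beta$.}
\label{fig}
\end{figure}

\begin{proof}
For $\mu,\nu\in\Lambda$, let $\Si^+$ be $\Si$ with four new marked
points as in figure \ref{fig}. Thus a small disc $A$, disjoint from
$\beta$, straddles $\alpha$ with label $\mu$, and a small disc $B$,
disjoint from $\alpha\cup A$, straddles $\beta$ with label $\nu$. The
curves $\alpha'$ and $\beta'$ miss both discs. Only the labels vary
with $\mu$ and $\nu$.

{\em Step 1: the vacuum entry.} A thin neighbourhood $T$ of
$\alpha\cup\beta$ is a torus with one hole and no marked points. Let
$\Theta_\lambda$ be $T$ with its boundary collapsed to a point labeled
$\lambda$. On $\Theta_\lambda$ the projections $\pi_\alpha$ and
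$\pi_\beta$ have rank $N(0,0,\lambda)=\delta_{\lambda,0}$, for both
functors. Hence $\pi_\alpha\phi_\alpha\pi_\beta$ and
$\pi_\alpha\phi_\beta\pi_\beta$ vanish if $\lambda\neq0$, and lie in
one and the same line if $\lambda=0$. So there is a pair of numbers
$(x,y)\neq(0,0)$ such that $h=x\phi_\alpha+y\phi_\beta$ satisfies
\begin{equation}\label{vac}
\pi_\alpha\,h\,\pi_\beta=0
\end{equation}
on every $\Theta_\lambda$. Define $h$ on $\Si$ and on $\Si^+$ by the
same formula. Factoring along $\partial T$ and using (b) and (c), we
get (\ref{vac}) on $\Si^+$ for all $\mu$ and $\nu$.

{\em Step 2: all other entries.} By (\ref{disjoint}) we have
$h=x\phi_{\alpha'}+y\phi_{\beta'}$ on both $\Si$ and $\Si^+$. So $h$
commutes with $\pi_A$ and $\pi_B$, by (b). Since the projections of
disjoint curves commute, (\ref{vac}) and Lemma \ref{TL} give on $\Si^+$
\begin{align*}
0&=\pi_A\pi_B\,(\pi_\alpha h\pi_\beta)\,\pi_A\pi_B\\
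 &=(\pi_A\pi_\alpha\pi_A)\,h\,(\pi_B\pi_\beta\pi_B)
 =e_\mu e_\nu\;\pi_A\pi_B\;\pi^\mu_{\alpha'}\,h\,\pi^\nu_{\beta'}.
\end{align*}
Thus $h_{\mu\nu}=\pi^\mu_{\alpha'}h\pi^\nu_{\beta'}$ vanishes on
$\pi_A\pi_BZ(\Si^+)$.

Let $\Si^0$ be $\Si$ with $A$ and $B$ collapsed to points labeled $0$,
and factor along $\partial A$ and $\partial B$. This identifies each of
$\pi_A\pi_BZ(\Si^+)$ and $Z(\Si)$ with $Z(\Si^0)$ tensored with a line,
by (\ref{three}) and MF4 respectively. In both cases (b) and (c) show
that $h_{\mu\nu}$ becomes the map
$\pi^\mu_{\alpha'}(x\phi_{\alpha'}+y\phi_{\beta'})\pi^\nu_{\beta'}$ of
$\Si^0$, tensored with an isomorphism of lines. Hence $h_{\mu\nu}$
vanishes on $Z(\Si)$ as well. Summing over $\mu$ and $\nu$, we get
$h=0$ on $\Si$.

{\em Step 3: the scalar.} The isomorphisms $\phi_\alpha$ and
$\phi_\beta$ of $\Si$ are therefore non-zero multiples of each other.
By (a) the Dehn twist $t_\alpha$ fixes $\phi_\alpha$, and $t_\beta$
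fixes $\phi_\beta$. So both twists fix $\phi_\alpha$. For curves which
cross once, $f=t_\alpha t_\beta$ carries $\alpha$ to $\beta$ up to
isotopy and orientation \cite[Proposition 3.12]{FM}. Hence
$\phi_\beta=f_*\phi_\alpha=\phi_\alpha$.
\end{proof}

\begin{corollary}\label{All}
If $\Si$ has genus $g$, then $\phi_\alpha=\phi_\beta$ for all
non-separating curves $\alpha$ and $\beta$ on $\Si$.
\end{corollary}

\begin{proof}
We use the standard surgery on curves (compare \cite{L}). Make the
curves transverse and induct on the number $k$ of intersection points.
The cases $k=0,1$ are (\ref{disjoint}) and Proposition \ref{Once}. If
$k\geq2$, take an arc $b$ of $\beta$ between consecutive intersection
points. Its ends divide $\alpha$ into arcs $a_1$ and $a_2$. The classes
of the simple closed curves $a_i\cup b$ in $H_1(\Si,\mathbb Z/2)$ add
up to $[\alpha]\neq0$, so one of these curves, say $\gamma=a_1\cup b$,
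is non-separating.

Now $\gamma$ meets $\alpha$ only in the arc $a_1$, so after a small
isotopy it meets $\alpha$ transversally in at most one point. It meets
$\beta$ in the arc $b$ and in at most $k-2$ other points, so after a
small isotopy it meets $\beta$ transversally in at most $k-1$ points.
By induction $\phi_\alpha=\phi_\gamma=\phi_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By induction it suffices to show that $\phi$ extends uniquely from
genus $\leq g-1$ to genus $\leq g$. On a surface $\Si$ of genus $g$,
compatibility with MF2 forces $\phi(\Si)=\phi_\alpha$ for any
non-separating $\alpha$. By Corollary \ref{All} we may take this as the
definition. It commutes with morphisms by (a), and with MF1 by (c) and
(d).

It remains to check MF2 for an arbitrary curve $\eta$ on $\Si$. There
is a non-separating curve $\alpha$ disjoint from $\eta$: take a
parallel copy if $\eta$ is non-separating, and otherwise use that the
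factored surface still has genus $g\geq1$. On each $\Si^\nu_\eta$ we
have $\phi_\alpha=\phi$, by (d) or by definition. So (b) gives
$\phi(\Si)=\bigoplus_\nu\phi(\Si^\nu_\eta)$.
\end{proof}

The map $S(\lambda)$ of \cite{AU1} is a composite of glueing
isomorphisms and morphisms. Hence $\phi$ carries $S(\lambda)$ for $Z$
to $S(\lambda)$ for $Z'$, so that these matrices are determined by the
genus zero data for every $\lambda\in\Lambda$.

\section{A consequence of the finiteness of the label set}\label{Count}

This section involves only spheres, and uses neither Lemma \ref{TL} nor
section \ref{Reduction}.

\begin{proof}[Proof of Proposition \ref{Cross}]
Any two $\mu$-crosses are related by a diffeomorphism which matches
$\gamma$ with $\gamma$ and $\eta$ with $\eta$ as unoriented curves.
Indeed, we may take the curves to be the great circles $x_1=0$ and
$x_2=0$ of the unit sphere, and the half turn about the $x_1$-axis
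preserves both and exchanges the two possible labelings.

On a $\mu$-cross both projections have rank one by (\ref{three}), say
$\pi_\gamma=v\otimes v^*$ and $\pi_\eta=w\otimes w^*$. The relation
therefore holds with $e_\mu=v^*(w)\,w^*(v)$. Suppose that $e_\mu=0$.
Then $\pi_\gamma\pi_\eta=0$ or $\pi_\eta\pi_\gamma=0$. Exchanging the
two curves gives another $\mu$-cross, so both products vanish, on every
$\mu$-cross.

Let $X_n$ be a sphere with $n$ points labeled $\mu$ and $n$ further
points $q_1,\dots,q_n$ labeled $\mu^\dagger$, and put
$d_n=\dim Z(X_n)$. Let $n\geq2$. Join one point $p$ of the first group
to $q_1,\dots,q_n$ by arcs which meet only at $p$ and pass through no
other marked points. Let $A_i$ be a thin disc around the $i$-th arc.
Then $\pi_{A_i}$ has rank $N(0,\mu,\mu^\dagger)\,d_{n-1}=d_{n-1}$.

For $i\neq j$, isotope $\partial A_i$ and $\partial A_j$ to cross in
two points inside a disc whose only marked points are $p,q_i,q_j$.
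Factor along the boundary of this disc, which becomes a sphere with a
fourth label $\rho$. On this sphere $\pi_{A_j}$ has rank
$N(0,\mu^\dagger,\rho)$. So either $\pi_{A_j}$ vanishes there, or
$\rho=\mu$ and the sphere is a $\mu$-cross. Hence
$\pi_{A_i}\pi_{A_j}=0$ on $X_n$ for all $i\neq j$. The images of these
$n$ projections thus form a direct sum, and $d_n\geq n\,d_{n-1}$. Since
$d_1=1$, we get $d_n\geq n!$.

On the other hand, $2n-3$ curves factor $X_n$ into $2n-2$ spheres with
three marked points each. If $M$ is the largest of the finitely many
numbers $N(\lambda_1,\lambda_2,\lambda_3)$, then
\[
n!\leq d_n\leq|\Lambda|^{2n-3}M^{2n-2},
\]
which is false for large $n$. Therefore $e_\mu\neq0$.
\end{proof}

\end{document}
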